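\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\CC{\mathcal C}
\newcommand{\SHom}{{\mathcal{H}om}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On Bertini's second theorem for degeneracy loci and for Ulrich subvarieties}
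\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Bertini's second theorem to every codimension. The connected components of the general degeneracy locus representing $c_k(\E)$, for a globally generated bundle $\E$, are contracted by a canonical rational fibration, and at most $k^{k+1}$ of them lie on one fiber. On a variety of Picard number one and dimension greater than $k$ this bounds their total number. The bound is optimal up to an exponential factor, and the optimal values for $k=1,2,3$ are $1,2,5$. We prove analogues for all determinantal loci and for general translates in homogeneous spaces. Finally, we classify the globally generated bundles with disconnected degeneracy loci of codimension two, and the Ulrich bundles with disconnected Ulrich subvarieties.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Fulton and Lazarsfeld \cite{fl}, the degeneracy loci of a morphism $\E\to\F$ of vector bundles on a smooth complex projective variety are connected, provided that $\SHom(\E,\F)$ is ample and their expected dimension is positive. This fails for bundles that are only globally generated. For divisors, Bertini's second theorem explains the failure completely: a nontrivial base-point-free linear system has irreducible general member unless it is composed with a pencil. In higher codimension there are sufficient conditions for connectedness, such as those in \cite{tu, de, pe}, but we know of no analogue of this alternative.

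Buttinelli, Lopez and Vacca \cite{blv1} considered the problem for the loci
$$D_{r-k}(\varphi)=\{x\in X : \rk\varphi(x)\le r-k\},\qquad \varphi:\O_X^{\oplus(r+1-k)}\to\E,$$
where $\E$ is globally generated of rank $r$ and $c_k(\E)\ne0$. For $k\le2$ and $r>k+h^0(\E^*)$ they proved that the general locus is disconnected exactly when $c_{k+1}(\E)=0$, and they bounded the number of components from below. Zero loci, that is the case $r=k$, escape this criterion.

Bertini's alternative does not extend literally. If $\N$ is a null correlation bundle on $\P^3$, a general section of $\N(1)$ vanishes on two skew lines, and no fibration accounts for this. Our main result is that it does extend up to a constant that depends only on the codimension. Set
$$\beta(0)=\beta(1)=1,\qquad \beta(2)=2,\qquad \beta(3)=5,\qquad \beta(k)=k^{k+1}\ \text{ for } k\ge4.$$

\begin{bthm}\label{main}
Let $X$ be a smooth projective variety of dimension $n$ and let $\E$ be a rank $r$ globally generated bundle with $c_k(\E)\ne0$, where $k\ge1$. There is a dominant rational map $\pi:X\dashrightarrow B$, with irreducible general fiber and $b=\dim B\le k$, such that for a general $\varphi:\O_X^{\oplus(r+1-k)}\to\E$:
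\begin{itemize}
\item[(i)] $\pi$ is defined along $D_{r-k}(\varphi)$ and contracts each of its connected components to a point.
\item[(ii)] At most $\beta(k-b)$ components are contracted to the same point.
\end{itemize}
If $k<n$, a nonconstant rational function on $X$ comes from $B$ if and only if its polar divisor $\Delta$ satisfies $c_k(\E)\cdot\Delta\equiv0$.
\end{bthm}

For $r=k=1$ this is Bertini's theorem. The values $2$ and $5$ are attained. For $k=3g-4$ with $g\ge4$, there are examples with $b=0$ and more than $(k+1)!/3^{k+1}$ components, and the logarithm of the best constant is $k\log k+O(k)$; see Section \ref{examples}. When $B$ is forced to be a point, one obtains a version of the Fulton--Lazarsfeld theorem that needs no ampleness.

\begin{bcor}\label{rho}
In Theorem \ref{main}, suppose that $k<n$ and $c_k(\E)\cdot\Delta\not\equiv0$ for every prime divisor $\Delta$. The latter condition is automatic if $\rho(X)=1$. Then:
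\begin{itemize}
\item[(i)] For every $\varphi$, the locus $D_{r-k}(\varphi)$ has at most $\beta(k)$ connected components.
\item[(ii)] If $Z$ is one of them, the image of $\pi_1^{\rm alg}(Z)$ in $\pi_1^{\rm alg}(X)$ has index at most $\beta(k)$.
\item[(iii)] If $c_{k+1}(\E)=0$ and $H^0(\E^*)=0$, then $r<k+\beta(k)$.
\end{itemize}
\end{bcor}

The same principle holds for all determinantal loci, and in the setting of Kleiman's transversality theorem.

\begin{bthm}\label{det}
Let $\E,\F$ be bundles of ranks $e,f$ on a smooth projective variety $X$ of dimension $n$, with $\SHom(\E,\F)$ globally generated. Let $0\le j<\min\{e,f\}$ and $k=(e-j)(f-j)$. Suppose that the class $\theta$ of $D_j(\varphi)$, for $\varphi:\E\to\F$ general, is nonzero. Then the conclusions of Theorem \ref{main} hold for $D_j(\varphi)$, with $\theta$ in place of $c_k(\E)$ and $(ef+1)^{ef+1}$ in place of $\beta(k-b)$.

If $\rho(X)=1$ and $k<n$, then $D_j(\varphi)$ has at most $(ef+1)^{ef+1}$ connected components for every $\varphi$.
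\end{bthm}

\begin{bthm}\label{hom}
Let a connected algebraic group $G$ act transitively, with connected stabilizers, on a variety $M$, and let $\Omega\subset M$ be a subvariety. There is a constant $c=c(G,M,\Omega)$ with the following property. For every variety $X$ and every morphism $h:X\to M$ there is a dominant rational map $\pi:X\dashrightarrow B$ that, for general $g\in G$, contracts each irreducible component of $h^{-1}(g\Omega)$ to a point, and at most $c$ components to the same point.
\end{bthm}

In codimension two all the disconnected cases can be listed, in every rank. The assumption $H^0(\E^*)=0$ only removes trivial summands.

\begin{bthm}\label{two}
Let $\E$ be a rank $r$ globally generated bundle on a smooth projective variety $X$, with $c_2(\E)\ne0$ and $H^0(\E^*)=0$. The general $D_{r-2}(\varphi)$ is disconnected if and only if one of the following holds:
\begin{itemize}
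\item[(i)] $\E\cong h^*\G$, where $h:X\to S$ is a surjective morphism with connected fibers onto a normal surface and $\deg c_2(\G)\ge2$.
\item[(ii)] There are a birational morphism $\mu:X'\to X$ from a smooth projective variety, a surjective morphism $h:X'\to B$ with connected fibers onto a smooth curve, and a surjection $\mu^*\E\to h^*\G$, where $\G$ is a bundle of rank $r-1$ and degree at least $2$.
\item[(iii)] $\E\cong h^*(\N(1))$ or $\E\cong h^*(\Omega_{\P^3}(2))$ for a surjective morphism $h:X\to\P^3$.
\end{itemize}
\end{bthm}

When $\E$ is an Ulrich bundle, the loci $D_{r-2}(\varphi)$ are its Ulrich subvarieties. Their connectedness was settled for surfaces in \cite{blv1}, and partial results in higher dimension are in \cite{blv1, blv2}. The next statement completes the classification, and answers the question raised after \cite[Prop.~9.2]{blv1}.

\begin{bcor}\label{ulrich}
Let $\E$ be a rank $r$ Ulrich bundle with $c_2(\E)\ne0$ on a smooth variety $X\subset\P^R$ of dimension $n\ge3$. Its Ulrich subvarieties are disconnected if and only if one of the following holds:
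\begin{itemize}
\item[(i)] $(X,\O_X(1))$ is a linear $\P^{n-2}$-bundle over a smooth surface, $\E$ is a pull-back from the surface, and $(X,\O_X(1),\E)$ is not $(\P^1\times\P^2,\O(1,1),\O(0,1)^{\oplus2})$.
\item[(ii)] $(X,\O_X(1))=(\P(\F),\O_{\P(\F)}(1))$ with projection $\pi:X\to B$ onto a smooth curve, and
$$0\to\O_X(1)\otimes\pi^*L\to\E\to\pi^*(\G_0\otimes\det\F)\to0,$$
where the line bundle $L$ and the bundle $\G_0$ on $B$ have no cohomology.
\end{itemize}
\end{bcor}

The idea of the proofs is to leave $X$ and study the variety $W$ of pairs formed by a section and a component of its zero locus. This is a finite cover of a projective space, and its degree is the number of components. The sections vanishing at a point of $X$ lift to a linear space in $W$. Hence $W$ is covered by lines, whatever $X$ and $\E$ are. The map $\pi$ comes from the quotient of $W$ by these lines. The degree of its fibers is controlled by the multiplicity argument with which Nadel, Campana and Koll\'ar--Miyaoka--Mori bounded Fano manifolds of Picard number one \cite{na, ca, kmm}.

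Related covers, with degree depending on the family, appear in Koll\'ar's work \cite{k2}. For $r\ge3$, Theorem \ref{two} overlaps with Bryant's description of globally generated bundles with $c_3=0$ \cite{br}, and its proof follows the pattern of Segre's classification of varieties with many lines \cite{se}. We do not determine the best constant for $k\ge4$, and we do not know whether the constant in Theorem \ref{det} can be made to depend on $k$ alone.

\section{Notation}

The ground field is $\C$ and varieties are irreducible. We use the following conventions.
\begin{itemize}
\item Except in Section \ref{systems}, $X$ is a smooth projective variety of dimension $n$, with Picard number $\rho(X)$. The symbol $\equiv$ is numerical equivalence.
\item $P(V)$ is the space of lines in a vector space or bundle $V$, while $\P(\F)={\rm Proj}({\rm Sym}\,\F)$.
\item $D_j(\varphi)=\{x:\rk\varphi(x)\le j\}$.
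\item $\N(1)$ is the quotient of $\Omega_{\P^3}(2)$ by a nowhere vanishing section.
\end{itemize}
If $\SHom(\E,\F)$ is globally generated and $\varphi$ is general, then $D_j(\varphi)$ is either empty or normal of the expected codimension (see \cite[Lemma 3.5]{blv1}). So its connected components are irreducible, and it is empty exactly when its class, given by Porteous' formula, is zero.

\section{Definitions and preliminary results}

\begin{defi}
A {\it covering family} on a variety $W$ consists of a smooth projective morphism $\CC\to S$ onto a smooth variety, whose fibers $C_s$ are connected curves, and a dominant morphism $u:\CC\to W$. Its {\it degree} with respect to a line bundle $L$ is $\deg u^*L_{|C_s}$.

Given finitely many covering families, a rational function on $W$ is {\it invariant} if it is constant on the general curve of each of them. The families are {\it transitive} if all invariant functions are constant.
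\end{defi}

After shrinking $S$, a covering family passes to any projective birational model of $W$. The next lemma is the argument of \cite{na, ca, kmm}, in the form that we need.

\begin{lemma}\label{chain}
Let $W$ be a smooth projective variety of dimension $N$ with transitive covering families, and let $W^\circ\subset W$ be open and dense. Call $(u(y),u(y'))\in W^\circ\times W^\circ$ a {\rm link} if $y,y'$ lie on the same curve of one of the families and $u$ is smooth at $y$ and $y'$. Then:
\begin{itemize}
\item[(i)] For some $\lambda\le N$, a general pair of points of $W$ is joined by a chain of $\lambda$ links. If the curves of one family through a general point sweep out a set of dimension at least $2$, one can take $\lambda\le N-1$.
\end{itemize}
Suppose that the families have degree at most $\delta\ge0$ with respect to $L$. Then:
\begin{itemize}
\item[(ii)] $\mult_{z'}\sigma\ge\mult_z\sigma-\delta$ for every link $(z,z')$ and every nonzero $\sigma\in H^0(L)$.
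\item[(iii)] $h^0(L)\le\binom{\lambda\delta+N}{N}$. If $L$ is nef, then $L^N\le(\lambda\delta)^N$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), we construct closed subvarieties $\Gamma_0\subsetneq\Gamma_1\subsetneq\cdots$ of $W\times W$, starting from the diagonal, such that a general pair in $\Gamma_i$ is joined by $i$ links. Suppose that $\Gamma_i\ne W\times W$ is given. For each family let $\CC^\circ\subset u^{-1}(W^\circ)$ be the smooth locus of $u$, and set
$$Q=\{(w,y,y')\in W\times(\CC^\circ\times_S\CC^\circ):(w,u(y))\in\Gamma_i\}.$$
Then $Q$ is smooth with irreducible fibers over $\Gamma_i\times_W\CC^\circ$, which is smooth over $\Gamma_i$. So in each irreducible component of $Q$ the locus $y=y'$ dominates $\Gamma_i$. The closure of the image of this component under $(w,y,y')\mapsto(w,u(y'))$ therefore contains $\Gamma_i$. If one of these closures is strictly larger, call it $\Gamma_{i+1}$.

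Otherwise the fibers $\Gamma_i^z=\{w:(w,z)\in\Gamma_i\}$ satisfy $\Gamma_i^z=\Gamma_i^{z'}$ for every link $(z,z')$. The rational map $z\mapsto[\Gamma_i^z]$ to the Chow variety is then constant by transitivity. Since $\Gamma_i$ contains the diagonal, this gives $\Gamma_i=W\times W$, a contradiction. Thus we reach $W\times W$ in at most $N$ steps. Under the additional hypothesis we can choose $\Gamma_1$ of dimension at least $N+2$. This proves (i).

For (ii), let $a$ be the order of $u^*\sigma$ along $C_s$. The leading term of $u^*\sigma$ is a nonzero section of $u^*L_{|C_s}\otimes\mathfrak m_s^a/\mathfrak m_s^{a+1}$, a sum of line bundles of degree at most $\delta$. Hence $a\le\mult_yu^*\sigma\le a+\delta$ for all $y\in C_s$. Smooth pull-back preserves multiplicities, so (ii) follows.

By (i) and (ii), a nonzero section of $L$ has multiplicity at most $\lambda\delta$ at a fixed general point. This bounds $h^0(L)$. Applying the bound to the powers of $L$ gives the rest of (iii).
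\end{proof}

\begin{lemma}\label{fiber}
Let $K$ be the field of invariant functions of finitely many covering families on a projective variety $W$, and let $W\dashrightarrow B$ be a rational map with $\C(B)=K$. Its geometric generic fiber $W_{\bar\eta}$ is irreducible, and the induced covering families on $W_{\bar\eta}$ are transitive. If there is a single family and $u$ has irreducible general fiber, the same is true on $W_{\bar\eta}$.
\end{lemma}
\begin{proof}
The field $K$ is the kernel of the $K$-linear map $\C(W)\to\bigoplus_i\C(\CC_i)/\C(S_i)$. It is algebraically closed in $\C(W)$, because $\C(S_i)$ is algebraically closed in $\C(\CC_i)$. So $\C(W)\otimes_K\bar K$ is a field, the function field of $W_{\bar\eta}$. The induced families are the components of the base changes of the $\CC_i\to S_i$ to $\bar K$. Kernels commute with $\otimes_K\bar K$, so their field of invariants is $\bar K$. In the last case $K\subset\C(W)\subset\C(\CC)$ are regular extensions, and regularity is preserved by this base change.
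\end{proof}

Since $\bar K\cong\C$ as fields, all our statements apply to $W_{\bar\eta}$.

\section{Generalities on varieties covered by lines}

In this section $W$ is a smooth projective variety of dimension $N$ and $H$ is a big and globally generated line bundle on it. We fix one transitive covering family $u:\CC\to W$ of $H$-degree $1$. Each of its curves is mapped isomorphically onto a line by $|H|$, so it is a smooth rational curve in $W$. We call these curves {\it lines}, and denote a general one by $\ell$.

\begin{lemma}\label{ladder}
Let $N\ge2$, and let $g$ be the genus of the intersection $C$ of $N-1$ general members of $|H|$.
\begin{itemize}
\item[(i)] If the lines through a general point depend on at least $t$ parameters, then $K_W\cdot\ell\le-t-2$.
\item[(ii)] $g\le h^0(K_W+(N-1)H)$.
\item[(iii)] $H^0(H)\to H^0(H_{|C})$ is surjective and $h^0(H)\ge H^N+N-g$.
\end{itemize}
\end{lemma}
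\begin{proof}
The normal bundle $N_\ell$ is globally generated, so $\deg N_\ell=h^0(N_\ell(-1))\ge t$. This is (i).

The Albanese map of $W$ contracts the lines, so $H^1(\O_W)=0$ by transitivity. Let $W=W_N\supset\cdots\supset W_1=C$ be the successive general sections. They are smooth and irreducible, and Kawamata--Viehweg vanishing gives $H^1(\O_{W_i})=0$ for $i\ge2$. Hence $H^0(H)\to H^0(H_{|C})$ is surjective with kernel of dimension $N-1$, and (iii) follows by Riemann--Roch.

We also have $H^1(K_{W_i}+(i-2)H)=0$, by Kawamata--Viehweg vanishing for $i\ge3$ and by Serre duality for $i=2$. So all the maps $H^0(K_{W_i}+(i-1)H)\to H^0(K_{W_{i-1}}+(i-2)H)$ are surjective, which gives (ii).
\end{proof}

\begin{prop}\label{lines}
If the general fiber of $u$ is irreducible, then $H^N\le\beta(N-1)$.
\end{prop}
\begin{proof}
For $N=1$ the variety $W$ is a line. Let $N\ge2$ and let $w\in W$ be general. If finitely many lines pass through $w$, then exactly one does, by irreducibility. The map sending $w$ to this line then contradicts transitivity. So infinitely many lines pass through $w$, and Lemma \ref{chain} gives $H^N\le(N-1)^N$. This settles $N=2$ and $N\ge5$.

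Let $N\in\{3,4\}$. Lemma \ref{ladder}(i) gives $K_W\cdot\ell\le-3$. Thus $h^0(K_W+2H)=0$, and $h^0(K_W+3H)\le1$ by Lemma \ref{chain}(iii) with $\delta=0$. In both dimensions Lemma \ref{ladder} yields
\begin{equation}\label{h0}
H^N\le h^0(H)-3.
\end{equation}

We may enlarge the family to the universal curve $\CC'$ over a connected component of the smooth scheme of smooth rational curves with globally generated normal bundle. Indeed, let $W'$ be the normalization of $W$ in $\C(\CC')$. After shrinking $S$, the morphism $u$ factors as $\CC\to\CC'\to W'\to W$. Hence $W'=W$, and the enlarged family still has irreducible general fiber.

Let $\Gamma\subset P(T_wW)$ be the closure of the set of tangent directions of lines through $w$. It is irreducible. It has positive dimension, because the morphism given by $|H|$ is unramified at $w$, so that distinct lines through $w$ have distinct directions.

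We claim that $\Gamma$ is nondegenerate. If not, the spans of the varieties $\Gamma$ define a distribution $\mathcal D\subsetneq T_W$ of rank at most $3$ on a dense open set $W^\circ$. We recall an argument of Hwang and Mok \cite{hm} (see \cite[Prop.~2.4]{hw}). The bundle $N_\ell$ injects into a sum of copies of $\O(1)$, so $T_{W|\ell}=\O(2)\oplus\O(1)^{\oplus t}\oplus\O^{\oplus(N-1-t)}$. At a general point of $\ell$, the positive part $T^+$ is the tangent space to the cone over $\Gamma$, so it lies in $\mathcal D$. A surface swept out by general lines through a fixed point has its tangent planes in $T^+$, hence is an integral surface of $\mathcal D$. Every plane between $T_w\ell$ and $T^+_w$ is tangent to such a surface. Therefore the bracket $\Lambda^2\mathcal D_w\to T_wW/\mathcal D_w$ vanishes on the tangent lines to $\Gamma$.

Now $\Gamma$ is a line, a plane or a nonlinear plane curve, and in each case its tangent lines span $\Lambda^2\mathcal D_w$. So $\mathcal D$ is integrable. Chains of links stay in one leaf, contradicting Lemma \ref{chain}(i). The claim is proved.

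Let $\sigma\in H^0(H)$ have multiplicity $i\ge2$ at $w$. By Lemma \ref{chain}(ii) it has multiplicity at least $i-1$ along the lines through $w$. So its leading form, of degree $i$, has multiplicity at least $i-1$ along $\Gamma$. If $i\ge3$ this form vanishes on all secant lines of $\Gamma$. These fill $P(T_wW)$, which is impossible. If $i=2$ it is a quadric containing $\Gamma$. There is at most one independent such quadric in $\P^2$, and there are at most three in $\P^3$. Hence $h^0(H)\le1+3+1$ for $N=3$ and $h^0(H)\le1+4+3$ for $N=4$. We conclude by \eqref{h0}.
\end{proof}

\section{Bertini's second theorem for algebraic systems}\label{systems}

\begin{defi}\label{system}
Let $X$ be a variety and let $T\subset\P^R$ be a projective variety of dimension $N$. An {\it algebraic system} is a closed subvariety $Y\subset X\times T$ that dominates both factors and whose general fiber $Y_x\subset T$ over $X$ is irreducible.

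We let $\nu:W\to T$ be the normalization of $T$ in $\C(Y)$, and $q:Y\dashrightarrow W$ the induced map. We set $H=\nu^*\O_T(1)$ and $K=\C(X)\cap\C(W)\subset\C(Y)$. The {\it fibration of the system} is a rational map $\pi:X\dashrightarrow B$ with $\C(B)=K$.
\end{defi}

The field $\C(W)$ is the algebraic closure of $\C(T)$ in $\C(Y)$. So $q$ and $\pi$ have irreducible general fibers, and for general $t$ the irreducible components of $Y_t\subset X$ correspond to the points of $\nu^{-1}(t)$. Moreover, $K$ consists of the rational functions on $X$ that are constant on each component of the general $Y_t$.

\begin{lemma}\label{count}
Suppose given covering families on $Y$ whose field of invariants is $\C(X)$. Through $q$ they induce covering families on $W$, of the same degrees with respect to $\O_T(1)$, whose field of invariants is $K$. For general $t$, the number of components of $Y_t$ with the same image in $B$ is at most the $H$-degree of $W_{\bar\eta}$.
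\end{lemma}
\begin{proof}
The first assertion follows from the definitions. For general $t$, the set $\nu^{-1}(t)$ lies in any prescribed dense open subset of $W$. So the components with a given image $z\in B$ correspond to points of $\nu^{-1}(t)\cap W_z$, where $W_z$ is the closure of a general fiber of $W\dashrightarrow B$. Since $\nu$ is finite, $\dim W_z$ general hyperplanes through $t$ cut out a finite subset of $W_z$. It contains these points and has at most $\deg_HW_z=\deg_HW_{\bar\eta}$ elements.
\end{proof}

\begin{thm}\label{general}
Suppose that $N\ge1$ and that the general $Y_x$ has degree at most $\delta$. For general $t$, at most $(N\delta)^N$ irreducible components of $Y_t$ have the same image under $\pi$.
\end{thm}
\begin{proof}
If $Y_x$ is a point, then $K=\C(W)$ and distinct components have distinct images. Otherwise consider the covering family on $Y$ formed by the normalizations of the general one-dimensional linear sections of the $Y_x$. Two general points of $Y_x$ lie on such a curve, so the field of invariants is $\C(X)$. Apply Lemmas \ref{count} and \ref{fiber}, and then Lemma \ref{chain}(iii) on a resolution of $W_{\bar\eta}$.
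\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
We may assume that $\dim G>0$ and that the general $h^{-1}(g\Omega)$ is nonempty. Fix a projective closure $T\subset\P^R$ of $G$. The incidence variety $I=\{(z,g):z\in g\Omega\}$ is flat over $M$, by homogeneity. Its fibers over $M$ are irreducible, since $\Omega$ is irreducible and the stabilizers are connected. Their closures in $T$ have degree bounded by some $\delta$, which does not depend on $h$. Therefore $X\times_MI$ is irreducible, and Theorem \ref{general} applies to its closure in $X\times T$.
\end{proof}

\section{Connected components of degeneracy loci}

We begin in the setting of Theorem \ref{det}. Write $\mathcal H=\SHom(\E,\F)$ and $D(s)=D_j(s)$.

\begin{lemma}\label{special}
No $D(s)$ has more connected components than the general one.
\end{lemma}
\begin{proof}
We may assume $s\ne0$. Let $V=H^0(\mathcal H)$. The variety $\{(x,[s]):x\in D(s)\}\subset X\times P(V)$ is an algebraic system. Its normalization maps to $W$ with connected fibers. Every fiber of $\nu$ has at most $\deg\nu$ points, because $P(V)$ is normal, and $\deg\nu$ is the number of components of the general $D(s)$.
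\end{proof}

To obtain bounds independent of $h^0(\mathcal H)$, we must pass to a small space of sections without changing the fibration. Call a linear map $V\to H^0(\mathcal H)$ {\it admissible} if, for each $i\ge1$, the locus $X_i$ where $V\otimes\O_X\to\mathcal H$ has corank $i$ has codimension at least $i+2$. A generating subspace is admissible. So is a general linear map from a space of dimension $ef+2$ to a generating subspace, since then $X_i$ is empty or of codimension $i(i+2)$.

\begin{lemma}\label{numerical}
Let $k<n$, let $V$ be admissible and let $s\in V$ be general. Then $D(s)$ has pure codimension $k$, and all its components meet the open set $U$ where $V$ generates $\mathcal H$. A nonconstant rational function $\xi$, with polar divisor $\Delta$, is constant on each irreducible component of the general $D(s)$ if and only if $\theta\cdot\Delta\equiv0$. In that case $\xi:X\dashrightarrow\P^1$ is defined along $D(s)$.
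\end{lemma}
\begin{proof}
For $x\in X_i$, the condition $x\in D(s)$ has codimension at least $k-i$ in $V$. Hence $\dim D(s)\cap X_i\le n-k-2$. For $x\in U$ it has codimension $k$. Since all components of $D(s)$ have codimension at most $k$, the first assertion follows. We also see that $D(s)$ meets any fixed closed set of codimension $c\le2$ in codimension at least $c$.

By Porteous' formula $\theta=\sum a_Z[Z]$, where $Z$ runs over the components of $D(s)$ and $a_Z>0$. Let $\{\Delta_t\}$ be the pencil defined by $\xi$, with base locus $\Sigma$. Then $Z\cap\Sigma$ has codimension at least $2$ in $Z$. A general $\Delta_t$ meets each $Z$ properly, so $\theta\cdot\Delta\equiv0$ if and only if $\Delta_t\cap D(s)=\emptyset$. In this case $\xi$ is defined and constant on each $Z$. Conversely, if $\xi$ is constant on $Z$, then $\Delta_t\cap Z$ is a divisor of $Z$ contained in $\Sigma$. Hence it is empty.
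\end{proof}

For admissible $V$ we thus have the algebraic system
\begin{equation}\label{YV}
Y=\{(x,[s])\in U\times P(V):x\in D(s)\}.
\end{equation}
By Lemma \ref{numerical}, its field $K$ depends only on $\theta$.

\begin{proof}[Proof of Theorem \ref{det}]
If $k=n$, take $\pi$ to be the identity. Let $k<n$. Choose generators of the field $K$ and use them to define $\pi:X\dashrightarrow B\subset(\P^1)^a$. Lemma \ref{numerical} gives (i) and the numerical description of $\pi$. The components of the general loci $D(s)$ cover a dense subset of $X$ and are contracted, so $b\le k$.

For (ii), take a general $V\to H^0(\mathcal H)$ with $\dim V=ef+2$. A general element of $V$ is then a general section of $\mathcal H$. Consider \eqref{YV}. For $(x,[s])\in Y$ with $s(x)=\phi$ of rank $j$, take the lines $\langle s,s'\rangle$ with $s'(x)\in\End(\F_x)\phi$, and those with $s'(x)\in\phi\End(\E_x)$. They lie in $Y_x$ and form two covering families on $Y$ of degree $1$.

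The tangent space at $\phi$ to the variety of maps of rank $j$ is $\End(\F_x)\phi+\phi\End(\E_x)$. So the tangent directions of these lines span the tangent space of $Y_x$, and the field of invariants is $\C(X)$. Since $\dim W=ef+1$, Lemmas \ref{count}, \ref{fiber} and \ref{chain}(iii) give the bound $(ef+1)^{ef+1}$.

If $\rho(X)=1$ and $k<n$, every nonzero effective divisor is ample. So $B$ is a point, and Lemma \ref{special} gives the last assertion.
\end{proof}

We now turn to the loci $D_{r-k}(\varphi)$. Let $\E$ be as in Theorem \ref{main}, let $V=H^0(\E)$, and let $\M$ be the kernel of $V\otimes\O_X\to\E$, say of rank $l+1$. Consider the Stein factorization
\begin{equation}\label{stein}
P(\M)\xrightarrow{\ q\ }W\xrightarrow{\ \nu\ }P(V)=\P^{l+r},\qquad H=\nu^*\O(1).
\end{equation}
The following lemma is a direct application of the ordinary Bertini theorem; compare \cite[Thm.~1]{blv1} and \cite{de}.

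\begin{lemma}\label{chern}
Let $D=D_{r-k}(\varphi)$ with $\varphi$ general. If $c_{k+1}(\E)\ne0$, then $D$ is connected. If $c_{k+1}(\E)=0$, then $\dim W=l+k$ and $D$ is the disjoint union of $H^{l+k}$ general fibers of $q$, projected to $X$.
\end{lemma}
\begin{proof}
A general $\varphi$ corresponds to a general $\Pi=\P^{r-k}\subset P(V)$. The set $(\nu q)^{-1}(\Pi)$ maps onto $D$, with projective spaces as fibers. Hence $D$ and $\nu^{-1}(\Pi)$ have the same number of connected components. The same argument in every codimension shows that $c_i(\E)\ne0$ if and only if $\dim W\ge l+i$. If $\dim W>l+k$, then $\nu^{-1}(\Pi)$ is irreducible by Bertini's theorem. If $\dim W=l+k$, it consists of $H^{l+k}$ general points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{det}, only (ii) remains to be proved. We may assume that $k<n$ and, by Lemma \ref{chern}, that $c_{k+1}(\E)=0$. Then $r-k$ general sections of $\E$ are everywhere independent. The quotient $\bar\E$ is a rank $k$ bundle with $c_k(\bar\E)=c_k(\E)$. If $\varphi$ is given by these sections and one more section $s$, then $D_{r-k}(\varphi)$ is the zero locus of the image of $s$ in $H^0(\bar\E)$.

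Take a general linear map $V'\to H^0(\E)$ with $\dim V'=k+2$. It is admissible for $\bar\E$, and a general $s\in V'$ gives a general $\varphi$. Let $Y\subset U\times P(V')$ be the system \eqref{YV} of zero loci, and let $W'\to P(V')$ be its finite cover. By Lemma \ref{numerical}, the fibration of this system is $\pi$.

Now $Y\to U$ is a $\P^1$-bundle. Thus $Y\to W'$ is itself a covering family of degree $1$ with irreducible general fiber. By Lemma \ref{fiber}, Proposition \ref{lines} applies to a resolution of $W'_{\bar\eta}$, which has dimension $k+1-b$. Its degree is therefore at most $\beta(k-b)$, and (ii) follows from Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rho}]
The cycles $c_k(\E)\cdot\Delta$ are effective, so the hypothesis extends to all nonzero effective divisors. Hence $b=0$, and (i) follows from Theorem \ref{main} and Lemma \ref{special}.

Let $h:X'\to X$ be a connected finite \'etale Galois cover with group $G$. By the projection formula $h^*\E$ satisfies the same hypothesis. So $h^{-1}(Z)$ has at most $\beta(k)$ connected components, by (i). Their number is the index in $G$ of the image of $\pi_1^{\rm alg}(Z)$, and (ii) follows.

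In (iii), the variety $\nu(W)$ of \eqref{stein} has codimension $r-k$. It is nondegenerate, since a linear form vanishing on it is a section of $\E^*$. So $r-k+1\le H^{l+k}\le\beta(k)$ by Lemma \ref{chern}.
\end{proof}

\begin{remark}
By Lemma \ref{chern}, the components of the general $D_{r-k}(\varphi)$ are algebraically equivalent. As they are disjoint, $c_k(\E)^2\equiv0$ whenever there are at least two. This conflicts with \cite[Ex.~10.2]{blv1}. The planes used there have normal bundle of determinant $\O(-1)$, whereas the Serre construction applied to them requires $\O(1)$.
\end{remark}

\section{Codimension two}

\begin{proof}[Proof of Theorem \ref{two}]
Let $D=D_{r-2}(\varphi)$ with $\varphi$ general. We first check that $D$ is disconnected in the three cases. In (i) and (iii), some degeneracy locus of $\E$ is the preimage of $\deg c_2(\G)$ distinct points, respectively of two skew lines. So Lemma \ref{special} applies.

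In (ii), the induced map $\O_B^{\oplus(r-1)}\to\G$ degenerates at $\deg G\ge2$ distinct points, where we write $\deg G$ for $\deg\G$, and $\mu^{-1}(D)$ lies over them. The variety of pairs $(z,\varphi)$ such that this map degenerates at $z$ is irreducible and generically finite over the space of morphisms $\varphi$. The pairs with $\mu^{-1}(D)\cap h^{-1}(z)\ne\emptyset$ form a closed subset dominating that space, so they are all the pairs. Hence $\mu^{-1}(D)$ is disconnected, and so is $D$.

Conversely, suppose that $D$ has $m\ge2$ components. We use \eqref{stein}. By Lemma \ref{chern} we have $N:=\dim W=l+2$, $H^N=m$ and $\C(B)=\C(X)\cap\C(W)$. The spaces $\Lambda_x=q(P(\M_x))\cong\P^l$ cover $W$, are mapped isomorphically onto linear spaces by $\nu$, and for general $x$ are contracted by $W\dashrightarrow B$. Let $W_z$ be the closure of a general fiber of this map, and let $\Phi:x\mapsto[\M_x]$ be the morphism from $X$ to the Grassmannian.

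{\it Case $b=2$.} Here $\dim W_z=l$, so $\Lambda_x=W_{\pi(x)}$ for general $x$. Thus $\Phi$ factors rationally through $B$. Since $c_2(\E)\ne0$, its image is a surface, and its Stein factorization gives (i).

For the remaining cases we note that
\begin{equation}\label{sweep}
\text{if $b\le1$, the $\Lambda_x$ through a general $w\in W$ sweep out a variety of dimension at least $l+1$.}
\end{equation}
Indeed, they are parametrized by the irreducible variety $q^{-1}(w)$. If they all coincided, $\Phi$ would factor rationally through $B$, giving $\dim W\le l+b<N$. In particular $l\ge1$.

{\it Case $b=1$.} Here $\dim W_z=l+1$. By \eqref{sweep}, $W_z$ is the union of the $\Lambda_x$ through its general point $w$. So $\nu(W_z)$ is a cone with vertex at its general point, that is, a linear space. The map $W_z\to\nu(W_z)$ is \'etale at $w$, so a line through $\nu(w)$ has at most one lifting through $w$. This map is therefore birational.

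Take $B$ smooth. The spaces $\nu(W_z)$ define a subbundle $\mathcal V\subset V\otimes\O_B$ of rank $l+2$, with quotient $\G$ of rank $r-1$. Since $W$ is birational to $P(\mathcal V)$ over $P(V)$, we get $\deg\G=m$. Resolve $\pi$ by morphisms $\mu:X'\to X$ and $h:X'\to B$. The inclusion $\mu^*\M\subset h^*\mathcal V$ holds generically, hence everywhere, and gives the surjection in (ii).

{\it Case $b=0$.} The lines contained in the $\Lambda_x$ form a transitive covering family on $W$. By \eqref{sweep} and Lemma \ref{ladder}(i), on any smooth projective model $\widetilde W$ mapping to $W$ we have
\begin{equation}\label{canonical}
K_{\widetilde W}\cdot\ell\le-N.
\end{equation}
So $H^0(K_{\widetilde W}+(N-1)H)=0$. By Lemma \ref{ladder}, a general curve section is rational and is embedded by $|H|$ as a rational normal curve. Thus $|H|$ maps $W$ birationally onto a variety of minimal degree. This map is finite and its image is normal, so it is an isomorphism. By the theorem of del Pezzo and Bertini \cite{eh}, $W$ is a quadric, a rational normal scroll (possibly a cone), or a cone over the Veronese surface.

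On a cone over the Veronese surface, the lines through a general point sweep out a space of dimension $N-2=l$, against \eqref{sweep}. A scroll is resolved by a projective bundle over $\P^1$, with fiber $F$ and canonical class $-NH+(m-2)F$. Transitivity gives $F\cdot\ell\ge1$, so \eqref{canonical} forces $m=2$. Hence $W$ is a quadric in $P(\widehat V)$, where $\widehat V=H^0(W,H)^*$.

A quadric of rank $3$ or $4$ has one or two natural rational maps to $\P^1$, and each line through a general point is contracted by one of them. So $W$ has rank at least $5$. The $\Lambda_x$ have codimension $3$ in $P(\widehat V)$. Therefore the rank is $5$ or $6$, and the $\Lambda_x$ are maximal linear subspaces, so they contain the vertex. A point of the vertex would give a nonzero section of $\E$ vanishing everywhere. Thus $W$ is the Pl\"ucker quadric in $P(\Lambda^2\C^4)$ or a smooth hyperplane section of it.

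In both cases each family of maximal linear subspaces is parametrized by $\P^3$, with universal quotient bundle $\Lambda^2(T_{\P^3}(-1))=\Omega_{\P^3}(2)$. We obtain $h:X\to\P^3$ with $(\widehat V\otimes\O_X)/\M\cong h^*(\Omega_{\P^3}(2))$. It is surjective, since by \eqref{sweep} the $\Lambda_x$ depend on at least three parameters.

The map $\widehat V\to V$ is surjective because $H^0(\E^*)=0$. Its projectivized kernel does not meet $W$, so the kernel is zero or is spanned by a nondegenerate element of $\Lambda^2\C^4$. Accordingly $\E$ is $h^*(\Omega_{\P^3}(2))$ or $h^*(\N(1))$. This is (iii), and we have also shown that
\begin{equation}\label{sections}
h^0(\E)\le r+3\quad\text{if } b=0. \qedhere
\end{equation}
\end{proof}

\section{Ulrich subvarieties}

Let $X\subset\P^R$ have degree $d$ and hyperplane class $H$. A bundle $\E$ is {\it Ulrich} if $\E(-i)$ has no cohomology for $1\le i\le n$. It then has a presentation
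\begin{equation}\label{linear}
\O_{\P^R}(-1)^{\oplus a}\xrightarrow{\ \alpha\ }H^0(\E)\otimes\O_{\P^R}\to\E\to0
\end{equation}
by \cite[Prop.~2.1]{es}. We also use the following standard facts \cite[Lemma 5.1]{blv1}. One has $h^0(\E)=rd$ and $2c_1(\E)H^{n-1}=r(K_X+(n+1)H)H^{n-1}$. The bundle $\E^*(K_X+(n+1)H)$ is Ulrich. If $c_2(\E)\ne0$, then $d\ge2$ and $H^0(\E^*)=0$. All Ulrich subvarieties of $\E$ have the same number of connected components \cite[Prop.~6.1]{blv1}, so it is enough to consider the general one.

\begin{proof}[Proof of Corollary \ref{ulrich}]
The bundles in (i) have disconnected Ulrich subvarieties by \cite[Lemma 7.9]{blv1}. Those in (ii) do by Theorem \ref{two}(ii), since $\deg(\G_0\otimes\det\F)=(r-1)(d+g(B)-1)\ge2$; they are the bundles of \cite[Ex.~10.1]{blv1}. Conversely, suppose that the general Ulrich subvariety is disconnected. We go through the cases in the proof of Theorem \ref{two}.

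If $b=2$, then $c_1(\E)^3=0$. An Ulrich bundle with $c_1(\E)^3=0$ and $c_2(\E)\ne0$ is a pull-back from the base of a linear $\P^{n-2}$-bundle over a smooth surface, by \cite[Thm.~2]{lm} for $n=3$ and \cite[Rmk.~7.8]{blv1} for $n\ge4$. By \cite[Lemma 7.9]{blv1}, the triple excluded in (i) has connected Ulrich subvarieties. So (i) holds.

If $b=0$, then $r\in\{2,3\}$, and \eqref{sections} gives $rd\le r+3$. Hence $X$ is a quadric, so $c_1(\E)=\frac r2H$ in $\Pic(X)=\mathbb ZH$. This is impossible, as $\det\E=h^*\O_{\P^3}(2)$ is divisible by $2$.

Let $b=1$, and let $F\subset X$ be the image of the fiber of $X'\to B$ over a general point $z$. A nonzero linear form on $\G_z$ gives a nonzero linear form $\omega$ on $H^0(\E)$ that factors through $\E_x$ for all $x\in F$. As in \cite{ls}, the presentation \eqref{linear} shows that $\{x\in\P^R:\omega\circ\alpha(x)=0\}$ is a linear space contained in $X$ and containing $F$. Since $d\ge2$, the divisor $F$ is a linear $\P^{n-1}$.

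If $\pi$ were undefined at some point $x$, all these spaces $F$ would pass through $x$. They would then lie in the embedded tangent space at $x$, and $X$ would be linear. So $\pi$ is a morphism. Its fibers are divisors of degree $1$, hence $X=\P(\F)$ with $\F=\pi_*\O_X(1)$. We obtain an exact sequence
$$0\to\O_X(c)\otimes\pi^*L\to\E\to\pi^*\G\to0.$$
Here $c\ge0$ because $\det\E$ is globally generated, and $c\ne0$ because $c_2(\E)\ne0$. Restricting the globally generated bundle $\E^*(K_X+(n+1)H)$ to $F$ gives $c\le1$. So $c=1$.

Now $\pi^*\G(-1)$ and $\O_X(1-n)\otimes\pi^*L$ have no cohomology. The vanishing of the cohomology of $\E(-1)$ and $\E(-n)$ therefore implies that $L$ and $\G_0=\G\otimes(\det\F)^{-1}$ have no cohomology. This is (ii).
\end{proof}

\section{Some examples}\label{examples}

The proof of Theorem \ref{main} can be reversed. Let $W$ be a locally factorial projective variety of dimension $k+1\ge2$, with $\Pic(W)=\mathbb ZH$ and $H$ ample and globally generated. Suppose that $W$ has a covering family of lines $u:\CC\to W$, contained in the smooth locus, with irreducible general fiber.

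As in Proposition \ref{lines}, we may assume that the family contains all small deformations of its members. A general line then avoids any given closed set of codimension two \cite[Prop.~II.3.7]{k1}, and it meets every nonzero effective divisor. So the family is transitive.

Choose a finite morphism $W\to\P^{k+1}$ given by sections of $H$. Let $X$ be a smooth projective model of the parameter space $S$ on which the map to the Grassmannian of lines of $\P^{k+1}$ is a morphism. Let $\E$ be the pull-back of the universal quotient bundle, of rank $k$. The system of zero loci of the sections in $\C^{k+2}$ is birational to $\CC$, so its finite cover is $W$. By Lemma \ref{numerical}, {\it the bundle $\E$ has $b=0$ and a smooth zero locus with $H^{k+1}$ connected components.}

\begin{example}
The quadric threefold gives $k=2$ and two components. The quintic del Pezzo fourfold, on which the lines through a general point are parametrized by a twisted cubic, gives $k=3$ and five components. So $\beta(2)$ and $\beta(3)$ are optimal. The adjoint variety of $G_2$ has dimension $5$ and degree $18$. Its lines are parametrized by a quadric $Q_5$, and those through a point by a twisted cubic. It gives a rank $4$ globally generated bundle on $Q_5$ with a section vanishing on $18$ disjoint curves.
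\end{example}

\begin{example}
Let $W$ be the moduli space of semistable rank $2$ bundles with trivial determinant on a curve of genus $g\ge4$. It is locally factorial of dimension $k+1=3g-3$. Its Picard group is generated by the ample and globally generated class $\Theta$, and $K_W=-4\Theta$; see \cite{be}. The Hecke curves through a general point $[\F]$ lie in the smooth locus, have anticanonical degree $4$, and are parametrized by the irreducible surface $\P(\F)$ \cite{nr, su}. So they are lines, and the construction applies.

By the Verlinde formula \cite{be},
$$h^0(a\Theta)=\Big(\frac{a+2}2\Big)^{g-1}\sum_{i=1}^{a+1}\Big(\sin\frac{i\pi}{a+2}\Big)^{2-2g}\ge\frac{(a+2)^{3g-3}}{(2\pi^2)^{g-1}}.$$
Since $2\pi^2<27$, the number of components is $\Theta^{k+1}>(k+1)!/3^{k+1}$.

Replacing $(X,\E)$ by $(X\times\P^2,\E\boxplus\O_{\P^2}(1))$ raises $k$ by one. It preserves both the number of components and the condition $b=0$. Hence the best constant in Theorem \ref{main} for $b=0$ is nondecreasing in $k$, and its logarithm is $k\log k+O(k)$.
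\end{example}

\begin{thebibliography}{BLV2}

\bibitem[Be]{be} A.~Beauville. {\it Vector bundles on curves and generalized theta functions: recent results and open problems}. In: Current topics in complex algebraic geometry, MSRI Publ. 28 (1995), 17--33.

\bibitem[Br]{br} R.~L.~Bryant. {\it Rigidity and quasi-rigidity of extremal cycles in Hermitian symmetric spaces}. arXiv:math/0006186.

\bibitem[BLV1]{blv1} V.~Buttinelli, A.~F.~Lopez, R.~Vacca. {\it On the connectedness of some degeneracy loci and of Ulrich subvarieties}. arXiv preprint, version of December 2025.

\bibitem[BLV2]{blv2} V.~Buttinelli, A.~F.~Lopez, R.~Vacca. {\it Ulrich bundles with $c_2(\E)^2=0$ and connectedness of Ulrich subvarieties}. arXiv:2604.22978.

\bibitem[Ca]{ca} F.~Campana. {\it Une version g\'eom\'etrique g\'en\'eralis\'ee du th\'eor\`eme du produit de Nadel}. Bull. Soc. Math. France 119 (1991), 479--493.

\bibitem[De]{de} O.~Debarre. {\it Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les grassmanniennes}. Amer. J. Math. 118 (1996), 1347--1367.

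\bibitem[EH]{eh} D.~Eisenbud, J.~Harris. {\it On varieties of minimal degree (a centennial account)}. Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

\bibitem[ES]{es} D.~Eisenbud, F.-O.~Schreyer. {\it Resultants and Chow forms via exterior syzygies}. J. Amer. Math. Soc. 16 (2003), 537--579.

\bibitem[FL]{fl} W.~Fulton, R.~Lazarsfeld. {\it On the connectedness of degeneracy loci and special divisors}. Acta Math. 146 (1981), 271--283.

\bibitem[Hw]{hw} J.-M.~Hwang. {\it Geometry of minimal rational curves on Fano manifolds}. ICTP Lect. Notes 6 (2001), 335--393.

\bibitem[HM]{hm} J.-M.~Hwang, N.~Mok. {\it Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation}. Invent. Math. 131 (1998), 393--418.

\bibitem[K1]{k1} J.~Koll\'ar. {\it Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[K2]{k2} J.~Koll\'ar. {\it The Lefschetz property for families of curves}. arXiv:1403.2670.

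\bibitem[KMM]{kmm} J.~Koll\'ar, Y.~Miyaoka, S.~Mori. {\it Rational curves on Fano varieties}. Lecture Notes in Math. 1515 (1992), 100--105.

\bibitem[LM]{lm} A.~F.~Lopez, R.~Mu\~noz. {\it On the classification of non-big Ulrich vector bundles on surfaces and threefolds}. Internat. J. Math. 32 (2021).

\bibitem[LS]{ls} A.~F.~Lopez, J.~C.~Sierra. {\it A geometrical view of Ulrich vector bundles}. Int. Math. Res. Not. IMRN (2023).

\bibitem[Na]{na} A.~M.~Nadel. {\it The boundedness of degree of Fano varieties with Picard number one}. J. Amer. Math. Soc. 4 (1991), 681--692.

\bibitem[NR]{nr} M.~S.~Narasimhan, S.~Ramanan. {\it Geometry of Hecke cycles I}. In: C.~P.~Ramanujam, a tribute, Springer (1978), 291--345.

\bibitem[Pe]{pe} N.~Perrin. {\it Small codimension subvarieties in homogeneous spaces}. Indag. Math. 20 (2009), 557--581.

\bibitem[Se]{se} B.~Segre. {\it Sulle $V_n$ contenenti pi\`u di $\infty^{n-k}$ $S_k$}. Atti Accad. Naz. Lincei Rend. (8) 5 (1948).

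\bibitem[Su]{su} X.~Sun. {\it Minimal rational curves on moduli spaces of stable bundles}. Math. Ann. 331 (2005), 925--937.

\bibitem[Tu]{tu} L.~W.~Tu. {\it The connectedness of degeneracy loci}. Banach Center Publ. 26, Part 2 (1990), 235--248.

\end{thebibliography}

\end{document}
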